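\documentclass{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pdet}{pdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Almost universal MIMO lattice codes from a single determinant form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short proof of the theorem of Luzzi and Vehkalahti that one family of lattices achieves a constant gap to capacity over a wide class of multi-antenna block fading channels.

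The lattices are obtained by evaluating one explicit matrix of linear forms at the integers of number fields contained in $\Q_p$. Brauer groups, maximal orders and their discriminants are not used. The error analysis consists of one inequality, which covers all numbers of antennas, maximum likelihood decoding and lattice decoding.

The theorem leaves a lattice constant unspecified. A separate short argument, which does use maximal orders, recovers and slightly improves the value known for this constant.
\end{abstract}

\section{Introduction}

Random Gaussian codes achieve the capacity of ergodic multiple-input multiple-output (MIMO) channels with channel state information at the receiver \cite{Tel}. Luzzi and Vehkalahti \cite{LV} showed that, at the price of a constant gap, they can be replaced by lattice codes that do not depend on the fading statistics.

Their main theorem concerns $n$ transmit antennas, $n_r\geq n$ receive antennas, power $P$, and coding over $k\to\infty$ fading blocks. It has two parts.
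\begin{enumerate}
\item[(A)] Let $L_{n,k}\subset M_{n\times nk}(\C)$ be full lattices with minimum determinant $1$ and $\Vol(L_{n,k})^{1/n^2k}\leq C_L$. If $\frac1k\sum_{i=1}^k\log\det H_i^\dagger H_i$ converges in probability to $\mu$, then these lattices achieve every rate
\begin{equation}\label{main}
R<\mu+n\log\frac{\pi eP}{4n^2C_L},
\end{equation}
under both maximum likelihood (ML) decoding and naive lattice decoding \cite[Theorem IV.1]{LV}.
\item[(B)] For every $n$, such a family exists for some constant $C_L$.
\end{enumerate}
For ergodic fading, \eqref{main} reads
\begin{equation}\label{ergodic}
R<\EE\Big[\log\det\frac Pn H^\dagger H\Big]-n\log C_L+n\log\frac{\pi e}{4n}.
\end{equation}

The deeper part is (B). Its proof in \cite{LV} starts from Martinet's class field tower. Over each field of the tower it builds a new division algebra, using the local-global theory of the Brauer group, and takes a maximal order in it. The volume is then controlled through the discriminant of this order \cite{VHLR,LSV} and the primes above $23$ in the tower.

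In this paper we keep the tower and remove the other steps. We write down one $n\times n$ matrix of linear forms whose determinant has integer coefficients and no nontrivial zero over $\Q_p$. Such a form has no nontrivial zero over any subfield of $\Q_p$, and the tower always contains subfields of $\Q_p$ of arbitrarily large degree. The same matrix therefore serves for all of these fields, and the volume of the lattice is given by a Jacobian.

For (A) we keep the sphere packing idea of \cite{LV}, but apply it to $H^\dagger H+\lambda I$. The cases $n_r=n$, $n_r>n$ and $n_r<n$, which have separate arguments in \cite{LV}, become a single computation. The QR decomposition and the mismatched eigenvalue bound are no longer needed.

The constant $C_L$ of the explicit construction is larger than the value
\begin{equation}\label{LVconst}
23^{\frac{n-1}{10n}}\,G/2,\qquad G\approx 92.368,
\end{equation}
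obtained in \cite[Proposition III.8]{LV}. So that this value is also covered, Section \ref{constant} reaches \eqref{LVconst}, and in fact any $C_L>G/2$. That section quotes the same classical theorem on division algebras as \cite{LV}. The proof of (A) and (B) does not depend on it. The variant for $n_r<n$ stated in \cite{LV} needs two corrections, which are explained in Remark \ref{correction}.

\subsection{Related work}

Later works have removed the gap to capacity by averaging over lattice ensembles, for static compound channels or for a given fading law \cite{CLB,HN}. They do not yield one family for all the processes allowed in (A). A constant gap for static channels was obtained earlier in \cite{OE}. The wiretap codes of \cite{LVL} take their lattices from \cite{LV}, and improve the rate through Gaussian shaping and MMSE filtering.

The ingredients of our construction are known. The matrix in Section \ref{construction} is the usual representation of a cyclic algebra \cite{SRS}. The use of an inert prime comes from \cite{KR}, and its selection in a cyclotomic field by Dirichlet's theorem from \cite{EKPKL}. Enlarging the center of a cyclic algebra to get multiblock codes is due to \cite{YB,Lu}. Towers with completely split primes were used for error-correcting codes in \cite{Len,Gur}, and together with division algebras in \cite{MO}; see \cite{HMR} for much stronger splitting results. We need only one prime of degree one, and Lemma \ref{fields}, which supplies it, is a standard kind of argument with decomposition fields. What we contribute is the observation that these pieces suffice for (B).

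On the coding side, the passage from determinants to faded distances goes back to \cite{TV,EKPKL}, and regularized lattice decoding to \cite{ECD,JE}.

\subsection{Organization of the paper}

Section \ref{prelim} describes the channel and the codes, and states the existence result. Section \ref{rates} proves (A), and Section \ref{gap} applies it to slow fading and ergodic channels. Section \ref{construction} proves (B). Section \ref{constant} deals with the value of $C_L$, and Section \ref{discussion} mentions two open questions.

\subsection{Notation}

Logarithms are in base $2$ and $\norm{\cdot}$ is the Frobenius norm. We put $m=\min(n,n_r)$ and $N=n^2k$. A number field $K$ has ring of integers $\OO_K$ and discriminant $d_K$. Numbered statements of \cite{LV} refer to the version of July 2015.

\section{Lattice codes for the multiblock channel}\label{prelim}

\subsection{Channel model}

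A codeword is a matrix $X=(X_1,\dots,X_k)$ with $X_i\in M_n(\C)$. The receiver knows the fading matrices $H_i\in M_{n_r\times n}(\C)$ and observes
\[
Y=HX+W,\qquad HX:=(H_1X_1,\dots,H_kX_k).
\]
The entries of $W$ are independent circular complex Gaussians of variance $1$, independent of the fading and of the message.

A code of rate $R$ and power $P$ has at least $2^{Rnk}$ words, all lying in the ball $B=\{X:\norm X^2\leq Pnk\}$. We write $P_e$ for the error probability, averaged over noise and fading and maximized over the codewords. A rate is \emph{achievable} if $P_e\to0$ as $k\to\infty$.

\subsection{Good families of lattices}

Put $\pdet X=\prod_i\det X_i$. Consider lattices $L_{n,k}\subset M_{n\times nk}(\C)$ of rank $2N$, where $k$ runs through an infinite set. We call this family \emph{good with constant $C_L$} if
\begin{equation}\label{good}
\min_{0\neq X\in L_{n,k}}|\pdet X|=1,\qquad \Vol(L_{n,k})^{1/N}\leq C_L .
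\end{equation}
The next statement is part (B). Its proof is deferred to Section \ref{construction}.

\begin{proposition}\label{existence}
For every $n$ there is a good family, with constant $C_L=(\ell p)^{1-1/n}G/2$ for two primes $\ell,p$ depending only on $n$.
\end{proposition}

\subsection{Finite codes and decoders}

Let $L=L_{n,k}$ belong to a good family, and define $\alpha>0$ by
\[
2^{Rnk}\Vol(\alpha L)=\Vol(B)=(\pi Pnk)^N/N!.
\]
When $S$ is uniform in a fundamental parallelotope of $\alpha L$, the mean of $|B\cap(S+\alpha L)|$ is $2^{Rnk}$. We fix an $S$ attaining at least the mean, and use the code $\mathcal C=B\cap(S+\alpha L)$. It depends only on $L$, $R$ and $P$. Since $(N!)^{1/N}\sim N/e$,
\begin{equation}\label{alpha}
\liminf_{k\to\infty}\alpha^2\geq\frac{\pi eP}{nC_L}\,2^{-R/n}.
\end{equation}

The ML decoder minimizes $\norm{Y-HX'}^2$ over $X'\in\mathcal C$. For $\lambda\geq0$, the \emph{$\lambda$-lattice decoder} minimizes $\norm{Y-HX'}^2+\lambda\norm{X'}^2$ over $X'\in S+\alpha L$. For $\lambda=0$ this is naive lattice decoding. We count an error whenever some candidate $X'\neq X$ does at least as well as the transmitted word $X$.

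\section{Achievable rates for arbitrary fading}\label{rates}

\begin{theorem}\label{coding}
Let $n,n_r\geq1$, $\lambda\geq0$ and $\mu\in\R$. Suppose that for every $\epsilon>0$
\begin{equation}\label{LLN}
\PP\Big\{\frac1k\sum_{i=1}^k\log\det(H_i^\dagger H_i+\lambda I)<\mu-\epsilon\Big\}\to0 .
\end{equation}
Then a good family with constant $C_L$ achieves every rate
\begin{equation}\label{rate}
R<\mu+n\log\frac{\pi eP}{4nC_L(m+\lambda P)},
\end{equation}
under both ML and $\lambda$-lattice decoding. If the decay in \eqref{LLN} is exponential in $k$ for every $\epsilon$, then so is that of $P_e$.
\end{theorem}

\begin{remark}
Part (A) is the case $n_r\geq n$, $\lambda=0$.
\end{remark}

The theorem follows from a deterministic inequality. Let $\Pi$ be the orthogonal projection onto the image of the map $X\mapsto HX$. This image has complex dimension at most $mnk$.

\begin{lemma}\label{sandwich}
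If either decoder makes an error, then
\[
\alpha^2\prod_{i=1}^k\det(H_i^\dagger H_i+\lambda I)^{\frac1{nk}}\leq4\Big(\frac{\norm{\Pi W}^2}{nk}+\lambda P\Big).
\]
\end{lemma}

\begin{IEEEproof}
Let $X'=X+V$ be a competing candidate, so that $0\neq V\in\alpha L$. We bound
\[
q=\norm{HV}^2+\lambda\norm V^2=\sum_i\tr V_i^\dagger(H_i^\dagger H_i+\lambda I)V_i
\]
from both sides.

The number $q$ is a sum of $nk$ nonnegative eigenvalues. Their product is $|\pdet V|^2\prod_i\det(H_i^\dagger H_i+\lambda I)$, and $|\pdet V|\geq\alpha^{nk}$. By the inequality of arithmetic and geometric means, $q/nk$ is at least the left side of the claim.

The component $W-\Pi W$ adds the same amount to the score of every candidate, so it can be discarded. An ML error thus gives $\norm{\Pi W-HV}\leq\norm{\Pi W}$, whence $\norm{HV}\leq2\norm{\Pi W}$. Moreover $\norm V^2\leq4Pnk$, since $X,X'\in B$. An error of the lattice decoder gives $\norm{u-v}\leq\norm u$ for $u=(\Pi W,-\sqrt\lambda X)$ and $v=(HV,\sqrt\lambda V)$, whence $q=\norm v^2\leq4\norm u^2$. In both cases $q\leq4(\norm{\Pi W}^2+\lambda Pnk)$.
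\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{coding}]
By \eqref{alpha} and \eqref{rate}, there is an $\epsilon>0$ such that for all large $k$
\[
\alpha^2\,2^{(\mu-\epsilon)/n}>4\big((1+\epsilon)m+\lambda P\big).
\]
By Lemma \ref{sandwich}, an error then requires either the event in \eqref{LLN} or $\norm{\Pi W}^2>(1+\epsilon)mnk$. Given $H$, the variable $\norm{\Pi W}^2$ is a sum of at most $mnk$ independent exponential variables of mean $1$. By the Chernoff bound, the second event has probability at most $\big((1+\epsilon)e^{-\epsilon}\big)^{mnk}$, which decays exponentially.
\end{IEEEproof}

\section{Constant gap for slow fading and ergodic channels}\label{gap}

\subsection{Stationary channels}

Let $\{H_i\}$ be stationary and ergodic, and write $H$ for a single fading matrix. Slow fading, where $H_i=H$ is deterministic, is a special case. The white-input capacity is
\[
C_{\rm WI}=\EE\log\det\Big(I+\frac PnH^\dagger H\Big).
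\]
For isotropic fading it equals the ergodic capacity \cite{Tel}.

\begin{corollary}
Consider a good family with constant $C_L$.
\begin{enumerate}
\item[a)] If $n_r\geq n$ and $\EE|\log\det H^\dagger H|<\infty$, every rate \eqref{ergodic} is achievable under ML and naive lattice decoding.
\item[b)] For any $n_r$, if $C_{\rm WI}<\infty$, every rate
\[
R<C_{\rm WI}-n\log\frac{4(m+n)C_L}{\pi e}
\]
is achievable under ML and $(n/P)$-lattice decoding.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Birkhoff's ergodic theorem gives \eqref{LLN} with $\mu=\EE\log\det(H^\dagger H+\lambda I)$. For a), take $\lambda=0$. For b), take $\lambda=n/P$, so that $\mu=C_{\rm WI}+n\log(n/P)$.
\end{IEEEproof}

The gap in b) depends neither on $P$ nor on the fading law.

\begin{remark}
For slow fading the event in \eqref{LLN} is empty, so $P_e$ decays exponentially. The same decay holds for i.i.d.\ Rayleigh fading with $n_r\geq n$. Indeed, $\det H^\dagger H$ is then a product of independent Gamma variables of shapes $n_r-n+1,\dots,n_r$ \cite{Good}. Hence $\EE[(\det H^\dagger H)^{-1/2}]<\infty$, and the Chernoff bound applies to \eqref{LLN}.
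\end{remark}

\subsection{Fewer receive than transmit antennas}

\begin{corollary}\label{few}
Let $n_r<n$, and suppose that $\frac1k\sum_i\log\det H_iH_i^\dagger$ converges in probability to $\nu$. Under ML decoding, a good family achieves every rate below
\[
\nu+n_r\log P-2n+(n-n_r)\log(n-n_r)+n\log\frac{\pi e}{n^2C_L}.
\]
\end{corollary}

\begin{IEEEproof}
We have $\det(H_i^\dagger H_i+\lambda I)\geq\lambda^{n-n_r}\det H_iH_i^\dagger$. Apply Theorem \ref{coding} with $\lambda=(n-n_r)/P$ and $\mu=\nu+(n-n_r)\log\lambda$.
\end{IEEEproof}

\begin{remark}\label{correction}
The statement of \cite[Theorem IV.7]{LV} differs from Corollary \ref{few} in two ways.

First, it has $-2n_r$ in place of $-2n$. Its proof applies the bound $Pnk$ to the squared norm of a difference of two codewords. With the valid bound $4Pnk$, that proof gives exactly Corollary \ref{few}. We do not prove the version with $-2n_r$.

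Second, it includes naive lattice decoding, which the journal version restricts to $n_r\geq n$. This restriction is necessary. Nonzero lattice points have invertible blocks, so for $H\neq0$ the group $\alpha HL$ has rank $2n^2k$. If $n_r<n$, it lies in a real space of smaller dimension, and so it contains nonzero vectors $v_j\to0$. We may assume that $v_j/\norm{v_j}$ converges. Almost surely $W$ is not orthogonal to the limit, and then one of $\pm v_j$ is closer to $W$ than $0$ is, for large $j$. Thus the naive decoder fails almost surely. The $\lambda$-lattice decoder of Theorem \ref{coding} takes its place.
\end{remark}

\section{Construction of good lattices}\label{construction}

Besides textbook algebraic number theory \cite{Neu}, we need one result.

\begin{theorem}[Martinet \cite{Mar}]
The totally complex field $F=\Q(\cos\frac{2\pi}{11},\sqrt2,\sqrt{-23})$, of degree $20$ and root discriminant $G=11^{4/5}2^{3/2}23^{1/2}$, has an infinite unramified Galois extension $\Omega$.
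\end{theorem}

Every number field $K$ with $F\subset K\subset\Omega$ is then totally complex, of some degree $2k$, and $|d_K|=G^{2k}$.

By Dirichlet's theorem, choose a prime $\ell\equiv1\pmod n$ not dividing $2024=8\cdot11\cdot23$. Then choose a prime $p\equiv1\pmod{2024}$ that is a primitive root modulo $\ell$. We have $F\subset\Q(\zeta_{2024})\subset\Q_p$. We extend this inclusion to $\Omega\subset\overline{\Q}_p$.

\subsection{Number fields inside $\Q_p$}

\begin{lemma}\label{fields}
There are number fields $K$ of arbitrarily large degree with $F\subset K\subset\Omega\cap\Q_p$.
\end{lemma}

\begin{IEEEproof}
Put $Z=\Omega\cap\Q_p$. The group $\Gal(\Omega/Z)\cong\Gal(\Omega\Q_p/\Q_p)$ is abelian, because $\Omega\Q_p/\Q_p$ is unramified. If $Z$ were a number field, $\Omega$ would lie in its Hilbert class field, which has finite degree. Hence $Z$ has infinite degree over $F$.
\end{IEEEproof}

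\subsection{A determinant without $p$-adic zeros}

\begin{lemma}\label{form}
There is a linear isomorphism $\Phi:\C^{n^2}\to M_n(\C)$ such that
\begin{enumerate}
\item[a)] the polynomial $f(t)=\det\Phi(t)$ has integer coefficients;
\item[b)] $f$ has no zero in $\Q_p^{n^2}$ other than $0$;
\item[c)] $I\in\Phi(\Z^{n^2})$, and the complex Jacobian of $\Phi$ has absolute value $(\ell p)^{n(n-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $E$ be the subfield of degree $n$ of $\Q(\zeta_\ell)$, and let $\sigma$ generate $\Gal(E/\Q)$. Then $|d_E|=\ell^{n-1}$. The prime $p$ is inert in $E$, being a primitive root modulo $\ell$.

Take a $\Z$-basis $\omega_1,\dots,\omega_n$ of $\OO_E$ and variables $t=(t_{js})$. For $0\leq j<n$ put $x_j=\sum_st_{js}\omega_s$, and let $\sigma$ act on the coefficients $\omega_s$ only. Define
\[
\Phi(t)=\begin{pmatrix}
x_0&p\sigma(x_{n-1})&\cdots&p\sigma^{n-1}(x_1)\\
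x_1&\sigma(x_0)&\cdots&p\sigma^{n-1}(x_2)\\
\vdots&\vdots&\ddots&\vdots\\
x_{n-1}&\sigma(x_{n-2})&\cdots&\sigma^{n-1}(x_0)
\end{pmatrix},
\]
which we also denote by $[x_0,\dots,x_{n-1}]$. Equivalently,
\[
\Phi(t)=\sum_{j=0}^{n-1}U^j\Delta(x_j),\quad \Delta(x)=\diag(x,\sigma x,\dots,\sigma^{n-1}x),
\]
where $U$ has ones just below the diagonal, $p$ in the upper right corner, and zeros elsewhere. Note that $U^n=pI$ and $U^{-1}\Delta(x)U=\Delta(\sigma x)$.

a) Applying $\sigma$ to $\Phi(t)$ amounts to conjugating it by $U$. So $f\in\OO_E[t]$ is fixed by $\sigma$, and lies in $\Z[t]$.

b) Suppose that $f(t)=0$ with $t\neq0$. After scaling, $t\in\Z_p^{n^2}$ and $t\notin p\Z_p^{n^2}$. The $x_j$ lie in the ring $\OO=\OO_E\otimes\Z_p$, and $\OO/p\OO$ is a field since $p$ is inert. Modulo $p$ the matrix is triangular, so $\prod_b\sigma^b(x_0)\in p\OO$. Hence $p$ divides $x_0$. Now
\[
U^{-1}[x_0,\dots,x_{n-1}]=[x_1,\dots,x_{n-1},x_0/p]
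\]
is a singular matrix of the same kind, with all arguments in $\OO$. Therefore $p$ divides $x_1$. Continuing, $p$ divides every $x_j$, and so every $t_{js}$. This is a contradiction.

c) We have $I=[1,0,\dots,0]$. For each $j$, the variables $t_{j1},\dots,t_{jn}$ determine one cyclic diagonal of $\Phi(t)$. They do so through the matrix $(\sigma^b\omega_s)_{b,s}$, with $j$ of its rows multiplied by $p$. This block has determinant of absolute value $p^j|d_E|^{1/2}=p^j\ell^{(n-1)/2}$. The product over $j$ is $(\ell p)^{n(n-1)/2}$.
\end{IEEEproof}

\subsection{The lattices}

\begin{IEEEproof}[Proof of Proposition \ref{existence}]
Take a field $K$ of degree $2k$ from Lemma \ref{fields}. Let $\tau_1,\dots,\tau_k$ be embeddings of $K$ into $\C$, one from each conjugate pair, and set
\[
L_{n,k}=\big\{(\Phi(\tau_1t),\dots,\Phi(\tau_kt)):t\in\OO_K^{n^2}\big\}.
\]
Let $X$ be the point given by some $t\neq0$. By Lemma \ref{form}, $f(t)\in\OO_K$, and $f(t)\neq0$ because $K\subset\Q_p$. Therefore
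\[
|\pdet X|^2=\prod_{i=1}^k|\tau_if(t)|^2=|N_{K/\Q}f(t)|\geq1,
\]
with equality at $X=(I,\dots,I)$.

The image of $\OO_K$ in $\C^k$ is a full lattice of volume $2^{-k}|d_K|^{1/2}=(G/2)^k$. The lattice $L_{n,k}$ is obtained from $n^2$ copies of it by applying $\Phi$ in each of the $k$ blocks. Each application multiplies real volume by $(\ell p)^{n(n-1)}$. Hence $L_{n,k}$ has rank $2N$, and
\[
\Vol(L_{n,k})^{1/N}=(\ell p)^{1-1/n}\,G/2 .
\]
\end{IEEEproof}

This completes the proof of (A) and (B).

\section{Reducing the constant}\label{constant}

Lemma \ref{fields} also gives a quick route to the value \eqref{LVconst}, which needs no information on the primes above $23$. Here, and only here, we use the following consequence of the Albert--Brauer--Hasse--Noether theorem and the discriminant formula for maximal orders \cite[\S\S25, 32]{Rei}, \cite[Theorem 6.14]{VHLR}.

\begin{theorem}\label{ABHN}
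Let $P_1\neq P_2$ be prime ideals of a totally complex number field $K$, and let $M$ be the product of their norms. There is a central division algebra $\mathcal D$ of degree $n$ over $K$ with an order $\Lambda$ on which the $\Z$-bilinear form $\mathrm{Tr}_{K/\Q}\mathrm{trd}(xy)$ has discriminant $\pm M^{n(n-1)}d_K^{n^2}$.
\end{theorem}

\begin{proposition}
For every $n$ and $\eta>1$ there is a good family with constant $\eta^{1-1/n}G/2$. The choice $\eta=23^{1/10}$ gives \eqref{LVconst}.
\end{proposition}

\begin{IEEEproof}
Take a field $K_0$ from Lemma \ref{fields}. Let $K\subset\Omega$ be its Galois closure over $F$, of degree $2k$ over $\Q$. The inclusion $F\subset\Q_p$ defines a prime of $F$ of norm $p$. Above it, $K$ has
\[
g=[K\cap\Q_p:F]\geq[K_0:F]
\]
primes, each of norm $p^{[K:F]/g}\leq p^{k/g}$. For all large $K_0$ we have $g\geq2$ and $p^{1/g}\leq\eta$. Two of these primes then give $M\leq\eta^{2k}$ in Theorem \ref{ABHN}.

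We finish as in \cite{LSV}. The order $\Lambda$ is a full lattice in $\mathcal D\otimes_\Q\R\cong M_n(\C)^k$. For $0\neq x\in\Lambda$, the number $|\pdet x|^2=|N_{K/\Q}\mathrm{nrd}(x)|$ is a positive integer, equal to $1$ for $x=1$. The trace form becomes $2\Re\sum_i\tr X_iY_i$. In the orthonormal basis formed by the matrix units and their multiples by $\sqrt{-1}$, its matrix is twice a signed permutation matrix. Thus
\[
2^{2N}\Vol(\Lambda)^2=M^{n(n-1)}G^{2N},
\]
and $\Vol(\Lambda)^{1/N}\leq\eta^{1-1/n}G/2$.
\end{IEEEproof}

\section{Discussion and open questions}\label{discussion}

The construction of Section \ref{construction} separates the antennas from the fading blocks. The matrix $\Phi$ deals with the antennas, the field $K$ deals with the blocks, and the only link between them is the inclusion $K\subset\Q_p$.

The price of this simplicity is the factor $(\ell p)^{1-1/n}$ in $C_L$, which grows with $n$. It would be interesting to find an equally direct construction whose constant approaches $G/2$. A second question is whether, for $n_r<n$, an analysis finer than sphere packing can replace the term $-2n$ of Corollary \ref{few} by $-2n_r$.

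\end{document}
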